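\documentclass{amsart}

\usepackage{enumerate,stmaryrd,amssymb,mathrsfs}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\tX}{\widetilde{X}}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[An Elementary Proof of Usatine's Formula]{An Elementary Proof of Usatine's Formula for Fibers of Tropicalization}
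\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth closed subvariety of a toric variety, and suppose that $X$ meets the dense torus. Usatine proved that the fibers of tropicalization on the arc scheme of $X$ are constructible, and he computed their motivic volumes from a compatible simple normal crossing compactification. We give a short proof of this formula, in every characteristic and in the uncompleted Grothendieck ring over $X$. Constructibility and the volumes both come from a single set of jets, which we count in two ways. Compatibility is achieved by blowing up intersections of two boundary divisors. The proof does not use Berkovich spaces, completion of fans, toroidal resolution, or the general change of variables theorem.
\end{abstract}

\maketitle

\section{Introduction and Statements of Main Results}

Fix an algebraically closed field $k$, a torus $T$ over $k$ with character lattice $M$, and a fan $\Delta$ in $N = M^\vee$. Let $X$ be a smooth $d$-dimensional closed subvariety of the toric variety $X(\Delta)$, and suppose that $U = X \cap T$ is nonempty. An arc of $X$ with generic point in $U$ gives each character of $T$ an order of vanishing, and so determines a point of $N$. Usatine \cite{Usatine} showed that the fibers of the resulting map $\trop$ have motivic volumes. He also found an explicit rational expression for
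\[
	\sum_{w \in N} \mu_X(\trop^{-1}(w)) \bx^w
\]
whenever $U$ has a compactification with simple normal crossing boundary. The purpose of this paper is to prove his result directly from the definition of the motivic measure. The following example shows the mechanism.

\begin{example}
Take $X = \bA^2$ and $w = (1,1)$, so that $\trop^{-1}(w)$ consists of the pairs $(x,y)$ of power series of order $1$. On the blow-up of the origin, with coordinates $x$ and $s = y/x$, these are the arcs with $\ord_t x = 1$ and $\ord_t s = 0$. Let $A$ be the set of $\ell$-jets of these arcs on the blow-up, where $\ell \geq 1$. Then $A$ fibers over a copy of $\bG_m$ in the exceptional curve, with fiber $\bG_m \times \bA^{2\ell-1}$. It also fibers over the $\ell$-jets of $\trop^{-1}(w)$, with fiber $\bA^1$, because $(x,s) \mapsto (x,xs)$ forgets only the last coefficient of $s$. Comparing the two fibrations gives the volume $(\bL-1)^2\bL^{-4}$, supported at the origin.
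\end{example}

Usatine's formula is written in terms of the geometric tropicalization of Hacking, Keel, and Tevelev \cite{HKT}. When $X$ is the graph of a polynomial, it specializes to a formula for the motivic zeta function of Denef and Loeser \cite{DL98}. Kutler and Usatine \cite{KU} later computed such volumes from initial degenerations, using Greenberg schemes, under additional tropical hypotheses. We know of no earlier proof of the general statement other than the one in \cite{Usatine}.

\subsection{Statements of Main Results}

Varieties are integral, separated, and of finite type over $k$. Fans are finite and consist of pointed rational cones. We write $\sM_X$ for the Grothendieck ring of finite type $X$-schemes with $\bL = [\bA^1_X]$ inverted, topologized by the dimension filtration. For a pointed rational cone $\tau \subset N_\R$, the ring $\sM_X\langle \tau \cap N \rangle$ consists of the series $\sum_{w \in \tau \cap N} a_w \bx^w$ with $a_w \in \sM_X$ and $a_w \to 0$ as $w \to \infty$.

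\begin{definition}
For a field extension $K$ of $k$ and a point $\eta \in U(K(\!(t)\!))$, define $\trop(\eta) \in N$ by
\[
	\langle u, \trop(\eta) \rangle = \ord_t \chi^u(\eta) \qquad (u \in M).
\]
Applying this to generic points of arcs gives $\trop: \sL(X) \setminus \sL(X \setminus U) \to N$.
\end{definition}

By an \emph{snc compactification} we mean an open immersion $U \subset \tX$, where $\tX$ is a smooth complete variety and $\tX \setminus U$ is a simple normal crossing divisor. Let $\cC$ be the set of components of this divisor. For $D \in \cC$, put $v_D = \val_D|_M \in N$, so that $\langle u, v_D \rangle$ is the order of $\chi^u|_U$ along $D$. Define
\[
	\varphi: \R^\cC \to N_\R, \qquad \bn = (n_D)_D \mapsto \sum_{D \in \cC} n_D v_D.
\]
For $\cS \subset \cC$, regard $\R^\cS$ as a coordinate subspace of $\R^\cC$, and put
\[
	D_\cS = \bigcap_{D \in \cS} D, \qquad D_\cS^\circ = D_\cS \setminus \bigcup_{E \in \cC \setminus \cS} E.
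\]
In particular $D_\emptyset = \tX$ and $D_\emptyset^\circ = U$.

\begin{definition}[{\cite[Definition 1.3]{Usatine}}]
An snc compactification is \emph{$\Delta$-compatible} if $\varphi^{-1}(\sigma) \cap \R_{\geq 0}^\cS$ is a face of $\R_{\geq 0}^\cS$ whenever $\sigma \in \Delta$ and $D_\cS \neq \emptyset$. It is \emph{immersive} if $\varphi$ is injective on $\R^\cS$ whenever $D_\cS \neq \emptyset$.
\end{definition}

For $\sigma \in \Delta$, let $\tX_\sigma$ be the complement in $\tX$ of all $D \in \cC$ with $v_D \notin \sigma$, and put $\tX_\Delta = \bigcup_{\sigma \in \Delta} \tX_\sigma$. The inclusion $U \subset X$ extends to a morphism $g: \tX_\Delta \to X$ (Lemma \ref{extension}). If $D$ meets $\tX_\Delta$, let $m_D \geq 0$ be the order of the jacobian determinant of $g$ along $D$. Otherwise let $m_D = 0$. Finally, let
\[
	Y_\cS = D_\cS^\circ \cap \tX_\Delta,
\]
viewed as an $X$-scheme through $g$. The main theorem is \cite[Theorem 1.6]{Usatine}, which we state with the explicit data of \cite[Theorem 4.2]{Usatine}.

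\begin{theorem}[Usatine]
\label{main}
Let $U \subset \tX$ be a $\Delta$-compatible snc compactification.
\begin{enumerate}[(a)]

\item If $D_\cS \neq \emptyset$, then $\tau_\cS = \pos(v_D \mid D \in \cS)$ is a pointed rational cone, and
\[
	\prod_{D \in \cS} \frac{\bL^{-(m_D+1)} \bx^{v_D}}{1 - \bL^{-(m_D+1)} \bx^{v_D}}
\]
defines an element $\sum_w F_\cS(w) \bx^w$ of $\sM_X\langle \tau_\cS \cap N \rangle$.

\item If $v_D \notin |\Delta|$ for some $D \in \cS$, then $Y_\cS = \emptyset$.

\item For every $w \in N$, the fiber $\trop^{-1}(w)$ is constructible in $\sL(X)$, and
\[
	\mu_X(\trop^{-1}(w)) = \bL^{-d} \sum_{\substack{\cS \subset \cC \\ D_\cS \neq \emptyset}} (\bL-1)^{|\cS|} [Y_\cS] F_\cS(w) \quad \text{in } \sM_X.
\]

\end{enumerate}
\end{theorem}

The companion result \cite[Theorem 1.9]{Usatine} supplies compatible compactifications. Together, the two theorems show that the generating function is rational as soon as $U$ has any snc compactification.

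\begin{theorem}[Usatine]
\label{modification}
Let $U$ be any smooth closed subvariety of $T$.
\begin{enumerate}[(a)]

\item Every snc compactification of $U$ has a toroidal modification that is a $\Delta$-compatible snc compactification. If the given compactification is immersive, then so is the modification.

\item In characteristic $0$, the variety $U$ has a $\Delta$-compatible snc compactification.

\end{enumerate}
\end{theorem}

\begin{remark}
The morphism $g$, and the plan of comparing arcs through it, come from \cite{Usatine}. Each main step of that proof is replaced as follows.
\begin{enumerate}[(i)]

\item In \cite{Usatine}, pointedness of $\tau_\cS$ and finiteness of the sums are deduced from properness of maps between Berkovich spaces and cone complexes. Here they follow by testing on one monomial arc (Proposition \ref{pointed}).

\item In \cite{Usatine}, one shows that $g$ is proper, again through Berkovich spaces, proves constructibility separately, and then applies the motivic change of variables theorem. Here properness of $g$ is never needed, and one Taylor expansion gives both constructibility and the volume (Section \ref{volumes}).

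\item In \cite{Usatine}, compatibility is obtained by subdividing a cone complex one skeleton at a time, using the completion theorem for fans twice on each cone, and then applying toroidal resolution. Here it is enough to separate the zeros and poles of finitely many characters, and the compactification stays smooth throughout (Section \ref{blowups}).

\end{enumerate}
Beyond local coordinates, our tools are the valuative criteria, Chevalley's theorem, spreading out from a generic point, and the contraction principle. Resolution of singularities is used only for Theorem \ref{modification}(b).
\end{remark}

\begin{remark}
The techniques in (ii) and (iii) are not new. Lemma \ref{taylor} is the smooth case of the computation underlying the change of variables theorem, due to Denef and Loeser \cite[Lemma 3.4]{DL99}; see also \cite[Lemma 9.2]{Looijenga}. Ein, Lazarsfeld, and Musta\c{t}\u{a} \cite[Theorem A]{ELM} used that computation to study arcs one contact vector at a time, without integrals, and we follow their approach. The blow-up procedure of Lemma \ref{separate} is a variant, for simple normal crossing pairs, of the algorithm of De Concini and Procesi \cite{DP} and De Concini and Gaiffi \cite[Section 4]{DG}; compare also Goward \cite{Goward}. We prove everything that we need from these sources.
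\end{remark}

\section{Preliminaries}

This section fixes conventions for arcs and records one standard fact about the Grothendieck ring. A general reference is \cite{CNS}.

\subsection{Arcs and the Motivic Measure}

Let $Z$ be a smooth variety of dimension $d$, with jet schemes $\sL_\ell(Z)$, arc scheme $\sL(Z)$, and truncations $\theta_\ell: \sL(Z) \to \sL_\ell(Z)$. For a field extension $K$ of $k$, write $R = K\llbracket t \rrbracket$. A \emph{$K$-arc} is a $k$-morphism $\Spec R \to Z$, and its \emph{center} is the $K$-point obtained by setting $t = 0$. For a subset $C \subset \sL(Z)$, we write $C(K)$ for the set of $K$-arcs whose underlying point lies in $C$.

A regular system of parameters of $Z_K$ at $p \in Z(K)$ identifies the $K$-arcs centered at $p$ with $(tR)^d$. It identifies the $K$-scheme of $\ell$-jets centered at $p$ with the affine space $(tR/t^{\ell+1}R)^d \cong \bA_K^{\ell d}$. These identifications commute with truncation and with extension of $K$. In particular, every $K$-valued jet lifts to a $K$-arc. On $\tX$, we always choose these coordinates to include a local equation $z_D$ of each $D \in \cC$ through $p$.

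The constructible subsets of $\sL(X)$ are the sets $\theta_\ell^{-1}(B)$ with $B \subset \sL_\ell(X)$ constructible, and by definition
\[
	\mu_X(\theta_\ell^{-1}(B)) = \bL^{-(\ell+1)d}[B] \in \sM_X.
\]
This measure is finitely additive.

\subsection{Classes of Fibrations}

We will use the following lemma twice. The set $\pi(A)$ in it is constructible by Chevalley's theorem.

\begin{lemma}
\label{fibration}
Let $\pi: Z \to Z'$ be a morphism of finite type $X$-schemes, let $A \subset Z$ be constructible, and let $F$ be a variety. Suppose that for every point $y \in \pi(A)$, closed or not, $A \cap Z_y$ is the image of an immersion of $\kappa(y)$-schemes $F_{\kappa(y)} \to Z_y$. Then $[A] = [F \times X][\pi(A)]$ in $\sM_X$.
\end{lemma}

\begin{proof}
After stratifying $\pi(A)$, we may assume that $\pi(A) = Z'$ and that $Z'$ is integral. The immersion over the generic point spreads out to an immersion $F \times V \to \pi^{-1}(V)$ over a dense open $V \subset Z'$ \cite[8.8.2 and 8.10.5]{EGA}. The symmetric difference of its image and $A \cap \pi^{-1}(V)$ is constructible and misses the generic fiber. By Chevalley's theorem, it becomes empty after we shrink $V$. This proves the identity over $V$, and noetherian induction handles $Z' \setminus V$.
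\end{proof}

\section{Geometric Tropicalization via Arcs}

Let $U \subset \tX$ be an snc compactification. In this section we express $\trop$ through contact orders with the boundary, and we prove parts (a) and (b) of Theorem \ref{main}.

Since $\tX$ is complete, each $\eta \in U(K(\!(t)\!))$ extends to a unique $K$-arc of $\tX$. The orders of contact of this arc with the divisors $D \in \cC$ form its \emph{contact vector} $\bn(\eta) \in \Z_{\geq 0}^\cC$. Its center lies in $D_\cS^\circ$, where $\cS$ is the support of $\bn(\eta)$. Near the center, $\chi^u|_U$ is a unit times $\prod_{D \in \cS} z_D^{\langle u, v_D \rangle}$. Taking orders in $t$ gives
\begin{equation}
\label{tropcontact}
	\trop(\eta) = \varphi(\bn(\eta)).
\end{equation}

\begin{proposition}
\label{pointed}
If $D_\cS \neq \emptyset$, then $\ker \varphi \cap \R_{\geq 0}^\cS = \{0\}$. Consequently $\tau_\cS$ is pointed, and $\varphi$ has finite fibers on $\Z_{\geq 0}^\cS$.
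\end{proposition}

\begin{proof}
The cone $\ker \varphi \cap \R_{\geq 0}^\cS$ is rational, so it suffices to show that each of its lattice points $\bn$ is zero. Let $\cS' \subset \cS$ be the support of $\bn$. Since the boundary has simple normal crossings, $D_{\cS'}^\circ$ is dense in the nonempty set $D_{\cS'}$. At a closed point of $D_{\cS'}^\circ$, take the arc with $z_D = t^{n_D}$ for $D \in \cS'$ and all other coordinates zero. Its generic point $\eta$ lies in $U$ and has contact vector $\bn$. By \eqref{tropcontact}, every character has order zero at $\eta$, so $\eta$ extends to an arc of $T$. This arc lies in $U$, because $U$ is closed in $T$. By uniqueness of the extension to $\tX$, we get $\bn = 0$.

If $\bn, \bn' \in \R_{\geq 0}^\cS$ and $\varphi(\bn) = -\varphi(\bn')$, it follows that $\bn + \bn' = 0$ and hence $\bn = 0$. Thus $\tau_\cS$ is pointed. Finally, fix a norm on $N_\R$. Compactness of the unit simplex gives $c > 0$ with $\|\varphi(\bn)\| \geq c \sum_D n_D$ on $\R_{\geq 0}^\cS$, so the fibers of $\varphi$ on this orthant are bounded.
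\end{proof}

\begin{lemma}
\label{extension}
The inclusion $U \subset X$ extends to a morphism $g: \tX_\Delta \to X$.
\end{lemma}

\begin{proof}
For $u \in \sigma^\vee \cap M$, the function $\chi^u|_U$ has no pole on the smooth variety $\tX_\sigma$, so it is regular there. This gives a morphism from $\tX_\sigma$ to the affine chart $X(\sigma) \subset X(\Delta)$. These morphisms agree on the dense open set $U$, so they glue, and the result factors through the closed subvariety $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Suppose that $D_\cS \neq \emptyset$. By Proposition \ref{pointed}, the rational cone $\tau_\cS$ is pointed and its generators $v_D$ are nonzero. Each denominator is therefore inverted in $\sM_X\llbracket \tau_\cS \cap N \rrbracket$ by a geometric series. Multiplying out gives the finite sums
\begin{equation}
\label{coefficients}
	F_\cS(w) = \sum_{\substack{\bn \in \Z_{>0}^\cS \\ \varphi(\bn) = w}} \bL^{-\sum_D (m_D+1) n_D}.
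\end{equation}
For any $b$, only finitely many $\bn$ satisfy $\sum_D (m_D+1)n_D \leq b$. Hence $F_\cS(w) \to 0$ as $w \to \infty$, which proves (a). If $v_D \notin |\Delta|$, then $D$ misses every $\tX_\sigma$, which proves (b).
\end{proof}

For $\bn \in \Z_{\geq 0}^\cC$, let
\[
	A_\bn \subset \sL(\tX_\Delta) \qquad \text{and} \qquad C_\bn \subset \sL(X)
\]
be the sets of arcs whose generic point $\eta$ lies in $U$ and satisfies $\bn(\eta) = \bn$. Compatibility enters the proof of Theorem \ref{main} only through the next lemma.

\begin{lemma}
\label{bijection}
If $U \subset \tX$ is $\Delta$-compatible, then $g$ induces a bijection $A_\bn(K) \to C_\bn(K)$ for every field extension $K$ of $k$.
\end{lemma}

\begin{proof}
An arc is determined by its generic point, and $g$ is the identity on $U$, so the map is well defined and injective. Let $\delta \in C_\bn(K)$, let $\gamma$ be the arc of $\tX$ with the same generic point, and let $\cS$ be the support of $\bn$. We must show that $\gamma$ lies in $\tX_\Delta$.

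The arc $\delta$ lies in some chart $X(\sigma)$, so $\varphi(\bn) = \trop(\delta) \in \sigma$. The face $\varphi^{-1}(\sigma) \cap \R_{\geq 0}^\cS$ thus contains the interior point $\bn$, so it is the whole orthant. Therefore $v_D \in \sigma$ for all $D \in \cS$. The center of $\gamma$ lies in $D_\cS^\circ \subset \tX_\sigma$, and so $\gamma$ lies in $\tX_\sigma$.
\end{proof}

\section{Volumes of Fibers by Counting Jets}
\label{volumes}

Let $U \subset \tX$ be $\Delta$-compatible. We will obtain Theorem \ref{main}(c) by summing the following formula.

\begin{proposition}
\label{onevector}
Let $\bn \in \Z_{\geq 0}^\cC$ have support $\cS$. Then $C_\bn$ is constructible, and
\[
	\mu_X(C_\bn) = \bL^{-d} (\bL-1)^{|\cS|} [Y_\cS] \, \bL^{-\sum_D (m_D+1)n_D}.
\]
\end{proposition}

Fix $\bn$ and put $e = \sum_D m_D n_D$. Choose an integer $r$ greater than $e$ and greater than every $n_D$, and put $\ell = r + e - 1$.

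Given $\gamma \in A_\bn(K)$, choose coordinates at the centers of $\gamma$ and $g(\gamma)$. In these coordinates $g$ is a $d$-tuple of power series over $K$. Its jacobian matrix at $\gamma$ is a $d \times d$ matrix $J$ over $R$. The jacobian divisor of $g$ misses $U$, so it equals $\sum_D m_D D$ on $\tX_\Delta$, and therefore $\ord_t \det J = e$. Put
\[
	\Lambda = t^{\ell+1} J^{-1} R^d.
\]
Both $J$ and $t^e J^{-1}$ have entries in $R$, and $R^d/JR^d$ has length $e$. Hence
\begin{equation}
\label{lattice}
	t^{\ell+1} R^d \subset \Lambda \subset t^r R^d, \qquad \dim_K \left( \Lambda / t^{\ell+1} R^d \right) = e.
\end{equation}

\begin{lemma}
\label{taylor}
We have $\gamma + \Lambda \subset A_\bn(K)$ and $g(\gamma + \Lambda) = g(\gamma) + t^{\ell+1} R^d$.
\end{lemma}

\begin{proof}
Adding an element of $t^r R^d$ to $\gamma$ changes no contact order, since $r > n_D$ for all $D$. This gives the first claim. For the second, expand
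\[
	g(\gamma + h) = g(\gamma) + Jh + Q(h),
\]
where $Q$ is a tuple of power series in $h$ over $R$ with no terms of degree less than $2$. For $h, h' \in \Lambda \subset t^r R^d$, we have
\[
	Q(h) \in t^{2r} R^d \subset t^{\ell+1} R^d, \qquad \ord_t(Q(h) - Q(h')) \geq r + \ord_t(h - h').
\]
The first relation shows that $g(\gamma + \Lambda) \subset g(\gamma) + t^{\ell+1} R^d$. Conversely, let $b \in t^{\ell+1} R^d$. The map $h \mapsto J^{-1}(b - Q(h))$ sends the complete module $\Lambda$ to itself, and it raises the order of differences by at least $r - e > 0$. It therefore has a fixed point $h$, and $g(\gamma + h) = g(\gamma) + b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onevector}]
Since $\ell \geq n_D$ for all $D$, we have $A_\bn = \theta_\ell^{-1}(A)$, where $A \subset \sL_\ell(\tX_\Delta)$ is the locally closed set of jets with contact orders $\bn$. Let $B$ be the image of $A$ under $\sL_\ell(g)$. It is constructible, and it equals $\theta_\ell(C_\bn)$ by Lemma \ref{bijection}. By Lemmas \ref{bijection} and \ref{taylor}, a $K$-arc with the same $\ell$-jet as an element of $C_\bn(K)$ is itself in $C_\bn(K)$. As $K$ is arbitrary,
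\[
	C_\bn = \theta_\ell^{-1}(B).
\]
Thus $C_\bn$ is constructible. We now compute $[A] \in \sM_X$ in two ways.

First, send each jet in $A$ to its center. The image is $Y_\cS$. Over a point of $Y_\cS$, the only conditions on a jet are that $z_D$ have order exactly $n_D$ for each $D \in \cS$. The fiber is thus $\bG_m^{|\cS|} \times \bA^{\ell d - \sum_D n_D}$ over the residue field, and Lemma \ref{fibration} gives
\begin{equation}
\label{firstcount}
	[A] = (\bL-1)^{|\cS|} \, \bL^{\ell d - \sum_D n_D} \, [Y_\cS].
\end{equation}

Second, consider $A \to B$. Let $y \in B$ and $K = \kappa(y)$. Lift $y$ to a $K$-arc of $X$. This arc lies in $C_\bn$, so it is $g(\gamma)$ for some $\gamma \in A_\bn(K)$. By Lemma \ref{taylor} and the injectivity of $g$ on $A_\bn(K)$, the elements of $A_\bn(K)$ whose image has $\ell$-jet $y$ are exactly those of $\gamma + \Lambda$. Every jet lifts to an arc, so the $K$-points of $A$ over $y$ are those of the affine subspace
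\[
	P = \theta_\ell(\gamma) + \Lambda / t^{\ell+1} R^d \subset \bA_K^{\ell d},
\]
and $P \cong \bA_K^e$ by \eqref{lattice}. The same argument, with the same $\gamma$ and $J$, applies over every extension of $K$. As $P$ is reduced, it is therefore a closed subscheme of the fiber of $\sL_\ell(g)$ over $y$, and its underlying set is the intersection of that fiber with $A$. Lemma \ref{fibration} gives
\begin{equation}
\label{secondcount}
	[A] = \bL^e [B].
\end{equation}

Substituting \eqref{firstcount} and \eqref{secondcount} into $\mu_X(C_\bn) = \bL^{-(\ell+1)d}[B]$ gives the stated volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Sort the arcs by their contact vectors. By \eqref{tropcontact},
\[
	\trop^{-1}(w) = \bigsqcup_{\substack{\cS \subset \cC \\ D_\cS \neq \emptyset}} \ \bigsqcup_{\substack{\bn \in \Z_{>0}^\cS \\ \varphi(\bn) = w}} C_\bn.
\]
This union is finite by Proposition \ref{pointed}, so it is constructible by Proposition \ref{onevector}. Adding the volumes and using \eqref{coefficients} gives the formula.
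\end{proof}

\section{$\Delta$-Compatibility by Blow-ups}
\label{blowups}

Let $U \subset \tX$ be an snc compactification of any smooth closed subvariety of $T$. This section proves Theorem \ref{modification}.

An \emph{elementary blow-up} is the blow-up of a nonempty intersection $D \cap D'$ of two distinct boundary components. In its two charts, the coordinates $(z_D, z_{D'})$ are replaced by $(z_D, z_{D'}/z_D)$ and by $(z_D/z_{D'}, z_{D'})$. These charts show that the result is again an snc compactification of $U$, that the strict transforms of $D$ and $D'$ are disjoint, and that the exceptional components $E$ are pairwise disjoint and satisfy
\[
	v_E = v_D + v_{D'}.
\]
In the language of \cite{KKMS}, this is the toroidal modification given by star subdivision of the cones that correspond to the components of $D \cap D'$.

\begin{lemma}
\label{separate}
Let $u \in M$. After finitely many elementary blow-ups, the zero divisor and the polar divisor of $\chi^u|_U$ are disjoint. They remain so under further elementary blow-ups.
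\end{lemma}

\begin{proof}
Write $a_D = \langle u, v_D \rangle$. Call a pair $(D, D')$ \emph{bad} if $D \cap D' \neq \emptyset$ and $a_D > 0 > a_{D'}$, and call $a_D - a_{D'}$ its \emph{gap}. Choose a bad pair $(D, D')$ with the largest gap $q$, and blow up $D \cap D'$. Each exceptional component $E$ has $a_E = a_D + a_{D'}$, so $a_{D'} < a_E < a_D$.

A bad pair of strict transforms comes from an old bad pair other than $(D, D')$, with the same gap. Any other bad pair consists of an exceptional component $E$ and the strict transform of a component $F$ that meets $D \cap D'$. If $a_F < 0$, then $(D, F)$ was bad, and the new gap is $a_E - a_F < a_D - a_F \leq q$. If $a_F > 0$, then $(F, D')$ was bad, and the new gap is $a_F - a_E < a_F - a_{D'} \leq q$. So no gap exceeds $q$, and the number of bad pairs with gap $q$ drops. By induction on $q$ and on this number, we can remove all bad pairs.

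The zeros and poles are disjoint exactly when $\chi^u|_U$ extends to a morphism to $\bP^1$, and this property persists under blow-ups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modification}]
(a) Choose a finite set $\Xi \subset M$ such that every cone of $\Delta$ is an intersection of half-spaces $\{u \geq 0\}$ with $u \in \Xi$. Apply Lemma \ref{separate} to each $u \in \Xi$ in turn. On the resulting compactification, if $D_\cS \neq \emptyset$ and $u \in \Xi$, then $u \circ \varphi$ is either nonnegative or nonpositive on all of $\R_{\geq 0}^\cS$. In both cases the inequality $u \circ \varphi \geq 0$ cuts out a face of $\R_{\geq 0}^\cS$. For $\sigma \in \Delta$, the set $\varphi^{-1}(\sigma) \cap \R_{\geq 0}^\cS$ is an intersection of such faces, so it is a face.

Immersivity says that at every point, the vectors $v_F$ of the boundary components through that point are linearly independent. An elementary blow-up changes nothing away from its center $D \cap D'$. At a point over the center, the new family of vectors arises from the old one by replacing $v_D$ or $v_{D'}$ with $v_D + v_{D'}$ and possibly discarding some other vectors. This preserves linear independence.

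(b) In characteristic $0$, every smooth quasi-projective variety has an snc compactification \cite{Hironaka}. Apply (a) to such a compactification of $U$.
\end{proof}

\end{document}
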